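# A one-step proof of the Guo–Hwang theorem on pattern formation in the Keller–Segel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Hwang proved that a perturbation of size $\delta$ of an unstable constant state of the Keller–Segel system follows the fastest growing linear modes for a time of order $\ln(1/\delta)$. We obtain their theorem from a single contraction on that whole time interval. The proof uses a bound for $2\times2$ matrix exponentials and Young's convolution inequality. It needs no energy estimates, no bootstrap and no prior existence theory.

## 1. The theorem

Let $Q=(0,\pi)^d$ with $d\in\{1,2,3\}$, and let $\mu,D,\chi,f,k,\bar U>0$. A perturbation $w=(u,v)$ of the constant state $(\bar U,f\bar U/k)$ of the Keller–Segel model [KS] satisfies
$$
w_t=Lw+N(w,w)\ \text{ in }Q,\qquad \partial_nw=0\ \text{ on }\partial Q. \tag{1}
$$
Here, for $w=(u,v)$ and $w'=(u',v')$,
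$$
Lw=\big(\mu\Delta u-\chi\bar U\Delta v,\ D\Delta v+fu-kv\big),\qquad
N(w,w')=\big(-\chi\nabla\cdot(u\nabla v'),\ 0\big).
$$
Write $\|\cdot\|$ for the $L^2(Q)$ norm, and $H^2_N$ for the pairs in $H^2(Q)$ that satisfy the boundary condition. A *solution* on $[0,T]$ is a function in $C([0,T];H^2_N)\cap C^1([0,T];L^2)$ satisfying (1).

On the mode $e_q(x)=\prod_i\cos(q_ix_i)$, the operator $L$ acts as the matrix
$$
L_q=\begin{pmatrix}-\mu|q|^2&\chi\bar U|q|^2\\ f&-D|q|^2-k\end{pmatrix}.
$$
Its two eigenvalues are real and distinct, because the discriminant $((D-\mu)|q|^2+k)^2+4\chi\bar Uf|q|^2$ is positive. Its trace is negative, and
$$
\det L_q=|q|^2\big(\mu(D|q|^2+k)-\chi\bar Uf\big).
$$
So both eigenvalues are negative for large $|q|$. We assume the instability criterion
$$
\mu(D|q|^2+k)<\chi\bar Uf\quad\text{for some }q\in\mathbb Z^d\setminus\{0\}.
$$
Among all eigenvalues of all the $L_q$ there is then a largest, $\lambda>0$. Let $\lambda-\nu$ be the largest one different from $\lambda$. Since $0$ is an eigenvalue of $L_0$, we have $0<\nu\le\lambda$.

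Let $P_q$ be the spectral projection of $L_q$ for the eigenvalue $\lambda$, with $P_q=0$ if $\lambda$ is not an eigenvalue of $L_q$. Let $P$ and $e^{tL}$ act on the mode $q$ as $P_q$ and $e^{tL_q}$. In the notation of [GH1], $\lambda=\lambda_{\max}$ and $Pw_0=\sum_{q\in\Omega_{\max}}w_q^+\mathbf r_+(q)e_q$.

**Theorem.** *There are constants $\theta,C>0$, depending only on $\mu,D,\chi,f,k,\bar U$ and $d$, with the following property. Let $w_0\in H^2_N$ with $\|w_0\|=1$, put $M=\|w_0\|_{H^2}\ge1$, and let*
$$
0<\delta\le\delta_0:=\frac{\theta}{M^2},\qquad T^\delta=\frac1\lambda\ln\frac\theta\delta .
$$
*Then (1) has a unique solution $w^\delta$ on $[0,T^\delta]$ with $w^\delta(0)=\delta w_0$. For $0\le t\le T^\delta$ it satisfies*
$$
\|w^\delta(t)-\delta e^{tL}w_0\|_{H^2}\le C\{\delta M^2+\delta e^{\lambda t}\}\,\delta e^{\lambda t}, \tag{2}
$$
$$
\|w^\delta(t)-\delta e^{\lambda t}Pw_0\|\le C\{e^{-\nu t}+\delta M^2+\delta e^{\lambda t}\}\,\delta e^{\lambda t}. \tag{3}
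$$

Estimate (3) is Theorem 1 of Guo and Hwang [GH1]; we refer to the arXiv version. We have made two of their conventions explicit.

- Their $H^2$ data satisfy the boundary condition, since their proof works in $H^2$ of the even periodic extension.
- Their $\delta_0$ is chosen after $w_0$. Their statement lists only the model parameters, but the last step of their proof requires $\delta\|w_0\|_{H^2}^2$ to be below a fixed constant. This is the condition above.

## 2. Previous work and what is new

The proof in [GH1] follows the bootstrap method of Guo and Strauss [GS]. It has five parts:

1. an $L^2$ bound for $e^{tL}$, by eigenvector asymptotics for $t\ge1$ and an energy estimate for $t\le1$;
2. a local existence lemma, stated without proof;
3. a nonlinear $H^2$ energy inequality involving third derivatives;
4. a bootstrap lemma that controls $H^2$ growth by $L^2$ growth;
5. a Duhamel estimate, closed by contradiction using two stopping times.

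Analogous theorems are known for Turing instability [GH2] and for a cubic source term [FL]. On $\mathbb R^d$, nonlinear instability was proved in [CKKW] for the parabolic–elliptic system, and in [AKK] for the fully parabolic system using specially chosen data. I know of no proof of (3) in the literature simpler than the original.

Another standard route to instability uses analytic semigroups and fractional powers [H, FPS]. It needs a nonlinearity that loses fewer than two derivatives, whereas $N$ loses two on $H^2$, so one must first set up a different phase space. Also, its usual weight $e^{\lambda t}$ makes $C$ and $\theta$ depend on a strong norm of $w_0$.

**What is new** is the proof. Parts 2–5 are replaced by one application of Banach's fixed point theorem, and part 1 by a short limit argument. This also gives existence up to $T^\delta$ and the remainder bound (2) in $H^2$ rather than $L^2$. Two choices in the norm make it work.

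- The supremum in time is taken separately for each Fourier mode. The two lost derivatives are then recovered from $\int_0^\infty me^{-cmt}\,dt=1/c$. Norms of this type go back to Duchon–Robert [DR] and Chemin–Lerner [CL]. Ambrose and Mazzucato [AM] use them for an equation with growing modes on a fixed time interval.
- The time weight is $(M^2+e^{2\lambda t})^{1/2}$. This is the growth that [GH1] derives by bootstrap. Building it into the norm keeps $C$ and $\theta$ independent of $w_0$.

The quadratic fixed point scheme itself is classical [FK]. No result from the cited papers is used below.

## 3. Proof

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $d$ and the model parameters. In particular $C$ never depends on $q,t,w_0,\delta$ or $\theta$.

Extend all functions to be even and $2\pi$-periodic in each variable, and write $w=\sum_{q\in\mathbb Z^d}\hat w_qe^{iq\cdot x}$. Both $L$ and $N$ preserve this symmetry. With $m_q=1+|q|^2$, the norms of $L^2$ and $H^2_N$ are equivalent to $\|\hat w\|_{\ell^2}$ and $\|m\hat w\|_{\ell^2}$.

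### Step 1. The linear part

There is $c>0$ such that, for all $q$ and all $t\ge0$,
$$
m_q|e^{tL_q}|\lesssim m_qe^{-cm_qt}+e^{\lambda t}, \tag{4}
$$
$$
|e^{tL_q}-e^{\lambda t}P_q|\lesssim e^{(\lambda-\nu)t}, \tag{5}
$$
where $|\cdot|$ is the operator norm.

Indeed, as $|q|\to\infty$,
$$
A_q:=\frac{L_q}{m_q}\longrightarrow A=\begin{pmatrix}-\mu&\chi\bar U\\0&-D\end{pmatrix}.
$$
The eigenvalues of $A$ are negative, so we can fix $\tau>0$ with $|e^{\tau A}|<1/2$. Then $|e^{\tau A_q}|\le1/2$ for all but finitely many $q$. For such $q$, write $m_qt=j\tau+s$ with $j$ an integer and $0\le s<\tau$. This gives
$$
|e^{tL_q}|\le2^{-j}e^{\tau|A_q|}\lesssim e^{-cm_qt},\qquad c=\frac{\ln2}{\tau}.
$$
So (4) holds for these $q$, and (5) holds because $P_q=0$ and $\lambda-\nu\ge0$. For each of the finitely many remaining $q$, both bounds follow by diagonalizing $L_q$.

### Step 2. The nonlinear part

The $q$-th Fourier coefficient of $-\chi\nabla\cdot(u\nabla v')$ is $\chi\sum_p(q\cdot p)\,\hat u_{q-p}\hat v'_p$, and
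$$
|q\cdot p|\le|q-p||p|+|p|^2\le2(m_{q-p}+m_p).
$$
Hence, if $m_q|\hat w_q|\le a_q$ and $m_q|\hat w'_q|\le b_q$ for all $q$, then
$$
\big|\widehat{N(w,w')}_q\big|\le n_q(a,b),\qquad\text{where}\quad n(a,b):=2\chi\Big(a*\frac bm+\frac am*b\Big). \tag{6}
$$
Since $d\le3$, we have $1/m\in\ell^2$. By Cauchy–Schwarz, $\|a/m\|_{\ell^1}\lesssim\|a\|_{\ell^2}$, and likewise for $b$. Young's inequality $\ell^1*\ell^2\subset\ell^2$ now gives
$$
\|n(a,b)\|_{\ell^2}\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}. \tag{7}
$$

In particular, $N:H^2_N\times H^2_N\to L^2$ is bounded. So for $w\in C([0,T];H^2_N)$ the right side of (1) is continuous in $L^2$, and (1) holds if and only if it holds mode by mode. Thus $w=\delta z$ is a solution with initial value $\delta w_0$ if and only if $z\in C([0,T];H^2_N)$ and
$$
z=e^{tL}w_0+\delta B(z,z),\qquad B(y,z)(t):=\int_0^te^{(t-s)L}N(y(s),z(s))\,ds, \tag{8}
$$
with the integral taken mode by mode.

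### Step 3. The contraction

Put
$$
\rho(t)=(M^2+e^{2\lambda t})^{1/2},\qquad\sigma(t)=(M^2+e^{\lambda t})e^{\lambda t}.
$$
Then $\rho$ is increasing and $\rho^2\le\sigma$. On $[0,T^\delta]$ we have $\delta M^2\le\theta$ and $\delta e^{\lambda t}\le\theta$, so
$$
\delta\sigma(t)\le2\theta e^{\lambda t}\le2\theta\rho(t). \tag{9}
$$

Let $X$ be the space of real, even Fourier series $z(t)$ whose coefficients are continuous on $[0,T^\delta]$ and satisfy
$$
\|z\|_X:=\|z^*\|_{\ell^2}<\infty,\qquad\text{where}\quad z^*_q:=\sup_{0\le t\le T^\delta}\frac{m_q|\hat z_q(t)|}{\rho(t)}.
$$
This is a Banach space, being a closed subspace of an $\ell^2$-sum of spaces of continuous functions. By dominated convergence, $X\subset C([0,T^\delta];H^2_N)$.

For the linear term in (8), estimate (4) gives
$$
m_q|e^{tL_q}\hat w_{0,q}|\lesssim(m_q+e^{\lambda t})|\hat w_{0,q}|\le\rho(t)\Big(\frac{m_q}M+1\Big)|\hat w_{0,q}|.
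$$
Therefore $\|e^{tL}w_0\|_X\lesssim\|w_0\|_{H^2}/M+\|w_0\|=2$.

For the bilinear term, let $y,z\in X$. Apply (6) at time $s$ with $a=\rho(s)y^*$ and $b=\rho(s)z^*$, and then use (4):
$$
\begin{aligned}
m_q\big|\widehat{B(y,z)}_q(t)\big|
&\lesssim n_q(y^*,z^*)\int_0^t\big(m_qe^{-cm_q(t-s)}+e^{\lambda(t-s)}\big)\rho(s)^2\,ds\\
&\le n_q(y^*,z^*)\Big(\frac{\rho(t)^2}c+\frac{M^2e^{\lambda t}+e^{2\lambda t}}\lambda\Big)\\
&\lesssim n_q(y^*,z^*)\,\sigma(t).
\end{aligned} \tag{10}
$$

By (7), (9) and (10), there is a constant $K$, depending only on $d$ and the model parameters, such that
$$
\|e^{tL}w_0\|_X\le K,\qquad\|\delta B(y,z)\|_X\le K\theta\,\|y\|_X\|z\|_X .
$$
Take $\theta\le1/(8K^2)$. On the ball $\|z\|_X\le2K$, the right side of (8) has norm at most $K+4K^3\theta\le2K$. Since $B(y,y)-B(z,z)=B(y-z,y)+B(z,y-z)$, its Lipschitz constant there is at most $4K^2\theta\le1/2$. So (8) has a solution $z$ in this ball, and $w^\delta=\delta z$ solves (1) on $[0,T^\delta]$.

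### Step 4. The estimates

By (8), (10) and (7),
$$
\|w^\delta(t)-\delta e^{tL}w_0\|_{H^2}=\delta^2\|B(z,z)(t)\|_{H^2}\lesssim\delta^2\sigma(t),
$$
which is (2). By (5) and Parseval's identity,
$$
\|\delta e^{tL}w_0-\delta e^{\lambda t}Pw_0\|\lesssim\delta e^{(\lambda-\nu)t}.
$$
Adding the two bounds gives (3).

### Uniqueness

It remains to check that there is no other solution, even outside $X$. Note that $\|w^\delta(t)\|_{H^2}\lesssim\delta\rho(t)\le2\theta$. Suppose that a solution $w$ agrees with $w^\delta$ up to a time $t_0<T^\delta$, and put $h=w-w^\delta$. By continuity, $\|h\|_{H^2}\le\theta$ on some interval $I=[t_0,t_0+\eta]$ with $0<\eta\le1$. On $I$,
$$
h(t)=\int_{t_0}^te^{(t-s)L}g(s)\,ds,\qquad g=N(h,w)+N(w^\delta,h),\qquad\|g\|\lesssim\theta\|h\|_{H^2}.
$$
By (4), $\int_0^1m_q|e^{sL_q}|\,ds\lesssim1$. Young's inequality in time, applied to each mode, gives
$$
\|h\|_{L^2(I;H^2)}\lesssim\|g\|_{L^2(I;L^2)}\lesssim\theta\|h\|_{L^2(I;H^2)}.
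$$
If $\theta$ is fixed small enough, this forces $h=0$ on $I$. So the maximal interval of agreement, which is closed, cannot end before $T^\delta$. This completes the proof of the theorem. $\qquad\blacksquare$

## 4. A complement: replacing $M^2$ by $M$

This section is not needed for the theorem. It shows that a different weight sharpens (3), so that the only smallness condition is $\|w^\delta(0)\|_{H^2}\le\theta$.

**Proposition.** *After adjusting $\theta$ and $C$, existence, uniqueness and (3) hold for all $0<\delta\le\theta/M$, with $\delta M$ in place of $\delta M^2$ in (3).*

*Proof.* Repeat Step 3 with
$$
\rho=(\phi^2+e^{2\lambda t})^{1/2},\qquad\phi(t)=\frac1{t+1/M}.
$$
Note that $\sup\phi=\int_0^\infty\phi^2=M$. Since $m_qe^{-cm_qt}\le\phi(t)(1/c+m_q/M)$, we still have $\|e^{tL}w_0\|_X\lesssim1$.

The identity $1/\phi(t)=(t-s)+1/\phi(s)$ and the bound $xe^{-cx}\le1/c$ give
$$
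\frac1{\phi(t)}\int_0^tm_qe^{-cm_q(t-s)}\phi(s)^2\,ds\le\frac1c\int_0^\infty\phi^2+\frac1c\sup\phi=\frac{2M}c .
$$
We also have $\int_0^tm_qe^{-cm_q(t-s)}e^{2\lambda s}\,ds\le e^{2\lambda t}/c$, and
$$
\int_0^te^{\lambda(t-s)}\rho(s)^2\,ds\lesssim(M+e^{\lambda t})e^{\lambda t}. \tag{11}
$$
So the integral in (10) is $\lesssim(M+e^{\lambda t})\rho(t)\le2\theta\rho(t)/\delta$, and the contraction goes through unchanged. So does uniqueness, since $\delta\rho\le2\theta$.

Finally, (4) implies $|e^{tL_q}|\lesssim e^{\lambda t}$, and Step 2 gives $\|N(z(s),z(s))\|\lesssim\rho(s)^2$. By (11), $\|B(z,z)(t)\|\lesssim(M+e^{\lambda t})e^{\lambda t}$. Combine this with (5) as in Step 4. $\qquad\blacksquare$
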